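\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\title{A Schur test for the Bergman projection with operator weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu and Dong proved that the Bergman projection is bounded on an operator-weighted $L^p$ space, $1<p<\infty$, exactly when the averages over Carleson squares are uniformly bounded. We give a short proof. A binomial series separates the variables of the kernel on Whitney squares. Each average gains a small power of the distance to the boundary, and H\"older's inequality then sums the pieces. The argument also lowers the exponent in the dimension-free bound from $1+\frac1{p-1}+\frac1p$ to $1+\frac1{p-1}-\frac1p$. This answers a question of Xu and Dong.
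\end{abstract}

\section{Introduction}
When is the Bergman projection bounded on a weighted Lebesgue space? B\'ekoll\'e and Bonami \cite{BB78} settled the scalar case in terms of Carleson squares. Aleman and Constantin \cite{AC12} treated operator weights for $p=2$. Recently Xu and Dong \cite{XD26} covered all $1<p<\infty$, with constants that do not depend on the dimension. Our aim is to prove their theorem by a short and elementary argument.

Fix $\eta>-1$ and put $\alpha=\eta+2$. With $dA$ the normalized area measure on the unit disc $\D$, let $d\mu=(\eta+1)(1-|z|^2)^\eta\,dA$. The Bergman projection is the operator
\begin{equation}\label{eq:P}
 P_\eta f(z)=\int_\D K(z,\zeta)f(\zeta)\,d\mu(\zeta),
 \qquad K(z,\zeta)=(1-\overline\zeta z)^{-\alpha}.
\end{equation}
Powers of complex numbers are always principal.

Let $1<p<\infty$, let $p'$ be the conjugate exponent, and let $\Hh\ne\{0\}$ be a separable complex Hilbert space. A \emph{weight} $W$ assigns to almost every $z\in\D$ a positive bounded operator on $\Hh$ with bounded inverse, in such a way that $We$ is measurable for each $e\in\Hh$. We write $U=W^{1/p}$. As in \cite{XD26}, every weight is required to satisfy
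\begin{equation}\label{eq:standing}
 Ue\in L^p(\mu;\Hh),\qquad U^{-1}e\in L^{p'}(\mu;\Hh)\qquad(e\in\Hh).
\end{equation}
The norm of $L^p(W)$ is $\|Uf\|_{L^p(\mu;\Hh)}$.

Put $\delta(z)=1-|z|$. Let $I\subset\partial\D$ be an arc of normalized length $h\in(0,1)$. The Carleson square, or \emph{tent}, over $I$ is
\[
 S=\{z:\ \delta(z)<h,\ z/|z|\in I\},
\]
and $h$ is its \emph{height}. The disc itself is the tent of height $1$. Set
\[
 E_Sf=\frac{\one_S}{\mu(S)}\int_Sf\,d\mu,
 \qquad B=\sup_S\|E_S\|_{L^p(W)\to L^p(W)}^p .
\]
The vector integrals are explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $\eta>-1$, and let $W$ be a weight satisfying \eqref{eq:standing}. Then $P_\eta$ is bounded on $L^p(W)$ if and only if $B<\infty$. In that case
\[
 c_\eta B^{1/p}\le\|P_\eta\|_{L^p(W)\to L^p(W)}\le C_{p,\eta}B^{\theta_p},
 \qquad \theta_p=1+\frac1{p-1}-\frac1p .
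\]
The positive constants depend only on the indicated parameters.
\end{theorem}

Theorem~1.1 of \cite{XD26} is the same statement with the exponent $\theta_p+2/p$. Since $B\ge1$, it follows from Theorem~\ref{thm:main}. The question whether $\theta_p$ can be reached with a dimension-free constant is raised at the end of \cite[Section~5]{XD26}.

The sufficiency proof in \cite{XD26} has two long parts. The first separates the variables of the kernel. It uses three shifted grids, smooth partitions of unity, uniform bounds for six derivatives, and Fourier series in four variables. We use instead that $K$ is analytic in $z$. Sharp cutoffs and one binomial series then suffice (Lemma~\ref{lem:kernel}). The second part cuts each operator on a tree of tents into a double series of layers. We replace it by an inequality on a single tent (Lemma~\ref{lem:gain}), followed by H\"older's inequality. The tents that occur need not be nested or dyadic.

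Several ingredients come from earlier work. The plan of expanding $K$ into products supported on tents is that of Xu and Dong. Limani and Pott \cite{LP22} had studied sums of such products for $p=2$. The geometric decay in Step~1 of Lemma~\ref{lem:gain} appears in \cite{LP22} for $p=2$ and in \cite[Lemma~4.4]{XD26} for all $p$. The necessity proof is a condensed form of the argument of Aleman and Constantin \cite[Proposition~2.1]{AC12}, as adapted in \cite[Section~3]{XD26}. Section~\ref{sec:prelim} also follows \cite{XD26}.

Two further devices are classical. Taylor expansion on well-separated pairs of sets is the basis of the fast multipole method \cite{GR87}. Powers of the distance to the boundary serve as Schur test functions in Forelli and Rudin \cite{FR74}. In our proof, the gain of such a power does the job that the reverse H\"older inequality does for operator weights on Euclidean cubes in \cite[Corollary~8.4]{HLYY26}. No result from any of these papers is assumed below.

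Section~\ref{sec:prelim} collects the basic facts on the weighted spaces. The lower bound is proved in Section~\ref{sec:nec} and the upper bound in Section~\ref{sec:suf}. Section~\ref{sec:cons} records some consequences.

\section{Weighted spaces and averages}\label{sec:prelim}
If $f:\D\to\Hh$ is measurable, so is $Wf$, by approximation with simple functions. So is every $W^rf$ with $r\in\mathbb R$. Indeed, it is the almost everywhere limit of $q_m(W)f$, where $q_m$ is a polynomial with $|q_m(x)-x^r|<1/m$ on $[1/m,m]$.

Let $X=L^p(W)$, and let $Y$ be the space with norm $\|g\|_Y=\|U^{-1}g\|_{L^{p'}(\mu;\Hh)}$. Put
\[
 (f,g)=\int_\D\langle f,g\rangle\,d\mu=\int_\D\langle Uf,U^{-1}g\rangle\,d\mu .
\]
By $L^p$ duality, the norm of either space is the supremum of $|(f,g)|$ over the unit ball of the other. A sequence converging in $X$ or $Y$ has a subsequence converging almost everywhere.

By \eqref{eq:standing}, both spaces contain the constant functions. The inclusions $\Hh\to X$ and $\Hh\to Y$ have closed graphs, so they are bounded. Hence every $f$ in $X$ or $Y$ has a weak integral, defined by $\langle\int f\,d\mu,e\rangle=\int\langle f,e\rangle\,d\mu$. For a bounded measurable scalar function $b$,
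\begin{equation}\label{eq:weak}
 \Big\|\int_\D bf\,d\mu\Big\|\le C_W\,\sup|b|\,\|f\|_X\qquad(f\in X),
\end{equation}
and likewise on $Y$. The constant $C_W$ will not enter any final estimate. It follows that $E_S$ is a nonzero bounded projection on $X$ and on $Y$. Also
\[
 (E_Sf,g)=\frac1{\mu(S)}\Big\langle\int_Sf\,d\mu,\int_Sg\,d\mu\Big\rangle=(f,E_Sg).
\]
Thus $E_S$ has the same norm on the two spaces, and this norm is at least $1$.

By \eqref{eq:weak}, formula \eqref{eq:P} defines $P_\eta f(z)$ for all $f\in X$ and $z\in\D$, continuously in each of $f$ and $z$. If the restriction of $P_\eta$ to a dense subspace has a bounded extension to $X$, then passing to almost everywhere convergent subsequences shows that the extension is given by \eqref{eq:P}. So boundedness of \eqref{eq:P} on $X$ is the same as boundedness in the sense of \cite{XD26}.

We shall sum kernels as follows. Let $T$ and $T_j$ have scalar kernels $k$ and $k_j$, with each $T_j$ bounded on $X$. Suppose that $k=\sum_jk_j$ and that $\sum_j\sup_\zeta|k_j(z,\zeta)|<\infty$ for each $z$. Then $Tf(z)=\sum_jT_jf(z)$ by \eqref{eq:weak}. Fatou's lemma and duality give
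\begin{equation}\label{eq:sum}
 \|Tf\|_X\le\sup_{\|g\|_Y\le1}\sum_j|(T_jf,g)| .
\end{equation}

Finally, let $S$ be a tent of height $h$. Its \emph{top half} is $G=S\cap\{\delta\ge h/2\}$. In polar coordinates, $\mu(S\cap\{\delta<x\})=h\,(2x-x^2)^{\alpha-1}$ for $0<x\le h$. Taking $x=h$ and $x=h/2$ gives
\begin{equation}\label{eq:measure}
 h^\alpha\le\mu(S)\le(2h)^\alpha,
 \qquad \mu(G)\ge\sigma\mu(S),\qquad\text{where }\sigma=1-(3/4)^{\alpha-1}.
\end{equation}

\section{The necessity part}\label{sec:nec}
\begin{proposition}\label{prop:nec}
If $P_\eta$ is bounded on $X$, then $\|E_S\|_{X\to X}\le C_\eta\|P_\eta\|_{X\to X}$ for every tent $S$.
\end{proposition}

\begin{proof}
Let $S$ have height $h$, and let $\xi$ be the midpoint of its arc (any point of $\partial\D$ if $h=1$). Put $\lambda=(1-h)\xi$ and $\varphi(z)=(\lambda-z)/(1-\overline\lambda z)$. Then $1-|\lambda|^2\ge h$, and $|1-\overline\lambda z|\le(2+\pi)h\le6h$ on $S$. The standard identity for $1-\varphi(z)\overline{\varphi(\zeta)}$ gives
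\[
 (1-|\lambda|^2)^\alpha
 =(1-\overline\lambda z)^\alpha\,K(z,\zeta)\,(1-\lambda\overline\zeta)^\alpha
   \big(1-\varphi(z)\overline{\varphi(\zeta)}\big)^\alpha .
\]
The branches agree, since both sides are continuous on $\D\times\D$ and equal at $z=\zeta=\lambda$. Write $(1-w)^\alpha=\sum_n\beta_nw^n$. Since $\beta_n=O(n^{-\alpha-1})$, we have $\sum_n|\beta_n|<\infty$. With $\psi_n(z)=\one_S(z)(1-\overline\lambda z)^\alpha\varphi(z)^n$, the kernel of $E_S$ is
\[
 \frac{\one_S(z)\one_S(\zeta)}{\mu(S)}
 =\frac1{\mu(S)(1-|\lambda|^2)^\alpha}\sum_{n\ge0}\beta_n\,\psi_n(z)K(z,\zeta)\overline{\psi_n(\zeta)} .
\]
Here $|\psi_n|\le(6h)^\alpha$, and the denominator on the right is at least $h^{2\alpha}$. So \eqref{eq:sum} gives the claim with $C_\eta=36^\alpha\sum_n|\beta_n|$.
\end{proof}

\section{The sufficiency part}\label{sec:suf}
For a tent $S$ of height $h$, define the relative depth
\[
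 \rho_S=\one_S\,\delta/h .
\]
We first expand $K$ over a family of sets on which every positive power of the relative depth is summable. We then show that the averages supply such a power.

\subsection{A Whitney expansion of the kernel}
\begin{lemma}\label{lem:kernel}
There is a countable family of Borel sets $\Omega_R$, $R\in\mathscr R$, and of tents $S_R\supset\Omega_R$, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] Each point of $\D$ lies in finitely many $\Omega_R$. With an absolute constant $C$,
\[
 \sum_{R\in\mathscr R}\one_{\Omega_R}\rho_{S_R}^{\,\gamma}\le C(1+1/\gamma)\qquad(\gamma>0).
\]
\item[\textup{(b)}] There are scalar Borel functions with $|a_{R,n}|,|b_{R,n}|\le\one_{\Omega_R}$, and numbers $c_n>0$ with $\sum_nc_n=12^\alpha$, such that
\[
 K(z,\zeta)=\sum_{R\in\mathscr R}\sum_{n\ge0}c_n\frac{a_{R,n}(z)b_{R,n}(\zeta)}{\mu(S_R)}
 \qquad(z,\zeta\in\D).
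\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1. Partition $\D\times\D$.}
Consider the half-open dyadic squares $R\subset\mathbb C$ of side $\ell_R\le1$ for which $D_R=R\cap\D$ is nonempty. Call $R$ \emph{far} from $\zeta\in\D$ if $|1-\overline\zeta z|\ge4\ell_R$ for all $z\in D_R$. No square of side $1$ is far from $\zeta$. Every square with $4\ell_R\le\delta(\zeta)$ is. Hence the maximal squares far from $\zeta$ are disjoint and cover $\D$.

Let $F_R$ be the set of $\zeta$ for which $R$ is one of these maximal squares. It is a difference of two relatively closed sets. Let $\mathscr R=\{R:F_R\ne\varnothing\}$. The sets $D_R\times F_R$ partition $\D\times\D$, and
\begin{equation}\label{eq:whitney}
 4\ell_R\le|1-\overline\zeta z|<11\ell_R\qquad(z\in D_R,\ \zeta\in F_R).
\end{equation}
The upper bound holds because the parent of $R$ is not far from $\zeta$ and has diameter less than $3\ell_R$.

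\smallskip\noindent\emph{2. Choose the tents and prove \textup{(a)}.}
Put $\Omega_R=D_R\cup F_R$ and $r=11\ell_R$. Each of $\delta(z)$, $\delta(\zeta)$ and $|z-\zeta|$ is at most $|1-\overline\zeta z|$. By \eqref{eq:whitney}, every $w\in\Omega_R$ therefore satisfies
\begin{equation}\label{eq:near}
 \delta(w)<r,\qquad \operatorname{dist}(w,R)<r .
\end{equation}
If $r\ge1$, let $S_R=\D$. If $r<1$, then \eqref{eq:whitney} gives $|\arg(\overline\zeta z)|<\arcsin r\le\pi r/2$ on $D_R\times F_R$. So all points of $\Omega_R$ are at an angle less than $\pi r$ from a fixed point of $F_R$. Thus $\Omega_R$ lies in a tent $S_R$ of height $r$. In both cases $\mu(S_R)\le(22\ell_R)^\alpha$.

Now fix $w\in\D$. By \eqref{eq:near}, the squares with $w\in\Omega_R$ have $11\ell_R>\delta(w)$, and at most $N$ of them have any given side, where $N$ is absolute. They are therefore finite in number. At most $4N$ of them have $S_R=\D$. For the others, $\rho_{S_R}(w)=\delta(w)/(11\ell_R)<1$. The sum in (a) is thus at most $4N+N\sum_{j\ge0}2^{-j\gamma}\le C(1+1/\gamma)$.

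\smallskip\noindent\emph{3. Expand and prove \textup{(b)}.}
Choose $z_R\in D_R$. For $z\in D_R$ and $\zeta\in F_R$, put
\[
 u(z)=\frac{z-z_R}{2\ell_R},\qquad v(\zeta)=\frac{4\ell_R\overline\zeta}{1-\overline\zeta z_R}.
\]
Then $|u|,|v|\le1$ and $1-\overline\zeta z=(1-\overline\zeta z_R)\big(1-\frac12u(z)v(\zeta)\big)$. Both factors have positive real part, so
\begin{equation}\label{eq:taylor}
 K(z,\zeta)=K(z_R,\zeta)\sum_{n\ge0}\binom{n+\alpha-1}{n}2^{-n}u(z)^nv(\zeta)^n .
\end{equation}
Take
\[
 c_n=6^\alpha\binom{n+\alpha-1}{n}2^{-n},\qquad
 a_{R,n}=\one_{D_R}u^n,\qquad
 b_{R,n}=\one_{F_R}\,6^{-\alpha}\mu(S_R)K(z_R,\cdot)\,v^n .
\]
Then $\sum_nc_n=6^\alpha2^\alpha$. Also $|b_{R,n}|\le1$, since $\mu(S_R)|K(z_R,\zeta)|\le(22/4)^\alpha$ on $F_R$. Summing \eqref{eq:taylor} over the partition gives (b).
\end{proof}

\subsection{A gain on one tent}
\begin{lemma}\label{lem:gain}
Suppose that $A=B^{1/p}<\infty$. Put
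\[
 s=\frac1{2p}\Big(\frac\sigma A\Big)^{p},\qquad t=\frac1{2p'}\Big(\frac\sigma A\Big)^{p'} .
\]
Then, for every tent $S$ and all $f\in X$ and $g\in Y$,
\begin{equation}\label{eq:gain}
 |(E_Sf,g)|\le2A\,\|\rho_S^{\,t}f\|_X\,\|\rho_S^{\,s}g\|_Y .
\end{equation}
\end{lemma}

\begin{proof}
\emph{1. Estimate the mass near the boundary.}
Fix $e\in\Hh$. Put $d\nu=\|Ue\|^p\,d\mu$ and $\varepsilon=ps\in(0,\frac12)$. If $Q$ is any tent and $G$ is its top half, then $E_Q(\one_Ge)=\frac{\mu(G)}{\mu(Q)}\one_Qe$. Taking norms and using \eqref{eq:measure}, we get $\sigma^p\nu(Q)\le A^p\nu(G)$. That is,
\[
 \nu(Q\setminus G)\le(1-2\varepsilon)\nu(Q).
\]
Up to null sets, $L_k=S\cap\{\rho_S<2^{-k}\}$ is a disjoint union of $2^k$ tents, and removing their top halves leaves $L_{k+1}$. Hence $\nu(L_k)\le(1-2\varepsilon)^k\nu(S)$.

\smallskip\noindent\emph{2. Integrate a negative power of the depth.}
On $L_k\setminus L_{k+1}$ we have
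\[
 \rho_S^{-\varepsilon}\le2^{(k+1)\varepsilon}\le(1+\varepsilon)^{k+1}
 =1+\varepsilon\sum_{j=0}^k(1+\varepsilon)^j .
\]
Since $(1+\varepsilon)(1-2\varepsilon)\le1-\varepsilon$, it follows that
\[
 \int_S\rho_S^{-\varepsilon}\,d\nu
 \le\nu(S)+\varepsilon\sum_{j\ge0}(1+\varepsilon)^j\nu(L_j)\le2\nu(S).
\]
The same argument applies on $Y$, with $U^{-1},p',t$ in place of $U,p,s$. Averages are constant on $S$ and vanish elsewhere. Reading negative powers of $\rho_S$ as zero off $S$, we conclude that
\begin{equation}\label{eq:two}
 \|\rho_S^{-s}E_Sf\|_X\le2^{1/p}\|E_Sf\|_X,\qquad
 \|\rho_S^{-t}E_Sg\|_Y\le2^{1/p'}\|E_Sg\|_Y
\end{equation}
for all $f\in X$ and $g\in Y$.

\smallskip\noindent\emph{3. Use duality.}
The first inequality in \eqref{eq:two} gives
\[
 |(E_Sf,g)|=|(\rho_S^{-s}E_Sf,\rho_S^{\,s}g)|\le2^{1/p}\|E_Sf\|_X\|\rho_S^{\,s}g\|_Y .
\]
The second gives
\[
 \|E_Sf\|_X=\sup_{\|y\|_Y\le1}|(\rho_S^{\,t}f,\rho_S^{-t}E_Sy)|\le2^{1/p'}A\,\|\rho_S^{\,t}f\|_X .
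\]
Together they prove \eqref{eq:gain}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Proposition~\ref{prop:nec} gives necessity and the lower bound. Suppose now that $B<\infty$, and let $A,s,t$ be as in Lemma~\ref{lem:gain}. The term with index $(R,n)$ in Lemma~\ref{lem:kernel}(b) is the kernel of
\[
 T_{R,n}f=c_n\,a_{R,n}E_{S_R}(b_{R,n}f).
\]
Apply \eqref{eq:gain} to $b_{R,n}f$ and $\overline{a_{R,n}}\,g$. This gives
\[
 |(T_{R,n}f,g)|\le2Ac_n\,\|\one_{\Omega_R}\rho_{S_R}^{\,t}f\|_X\,\|\one_{\Omega_R}\rho_{S_R}^{\,s}g\|_Y .
\]
Sum in $n$, use H\"older's inequality in $R$, and apply Lemma~\ref{lem:kernel}(a) with $\gamma=pt$ and $\gamma=p's$:
\begin{align*}
 \sum_{R,n}|(T_{R,n}f,g)|
 &\le C_\eta A\Big(\sum_R\|\one_{\Omega_R}\rho_{S_R}^{\,t}f\|_X^p\Big)^{1/p}
       \Big(\sum_R\|\one_{\Omega_R}\rho_{S_R}^{\,s}g\|_Y^{p'}\Big)^{1/p'}\\
 &\le C_\eta A\Big(1+\frac1{pt}\Big)^{1/p}\Big(1+\frac1{p's}\Big)^{1/p'}\|f\|_X\|g\|_Y\\
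 &\le C_{p,\eta}A^{1+p'/p+p/p'}\|f\|_X\|g\|_Y .
\end{align*}
The last line uses $A\ge1$. Since $\sum_nc_n<\infty$ and each $z$ lies in finitely many $\Omega_R$, the hypotheses of \eqref{eq:sum} hold. Therefore
\[
 \|P_\eta\|_{X\to X}\le C_{p,\eta}A^{1+p'/p+p/p'}=C_{p,\eta}B^{\theta_p}.\qedhere
\]
\end{proof}

\section{Consequences}\label{sec:cons}
Theorem~\ref{thm:main} contains the other two upper bounds of \cite{XD26}, which are proved there by separate methods. Since $\theta_2=3/2$, it gives \cite[Theorem~1.2]{XD26} without the Cotlar--Stein lemma.

For a matrix weight, \cite[Theorem~1.3]{XD26} bounds $\|P_\eta\|$ by a dimension-dependent multiple of $B_{\rm R}^{\theta_p}$, where
\[
 B_{\rm R}=\sup_S\fint_S\Big(\fint_S\|U(z)U(\zeta)^{-1}\|^{p'}\,d\mu(\zeta)\Big)^{p/p'}d\mu(z)
\]
and $\fint_S=\mu(S)^{-1}\int_S$. For $z\in S$ we have
\[
 U(z)E_Sf(z)=\fint_SU(z)U(\zeta)^{-1}\,U(\zeta)f(\zeta)\,d\mu(\zeta),
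\]
so H\"older's inequality gives $B\le B_{\rm R}$. That bound therefore holds with a constant independent of the dimension.

\begin{remark}
The upper bound also holds for the operator with kernel $|K|$. In place of \eqref{eq:taylor}, expand the last two factors of
\[
 |K(z,\zeta)|=|K(z_R,\zeta)|\,\big(1-\tfrac12uv\big)^{-\alpha/2}\big(1-\tfrac12\overline{uv}\big)^{-\alpha/2}.
\]
The coefficients of the double series again sum to $2^\alpha$, and the rest of the proof is unchanged.
\end{remark}

We do not know whether the exponent $\theta_p$ is optimal.

\end{document}
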